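\documentclass[a4paper,11pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cl}{\mathcal{C}_\infty}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\fcl}{\mathfrak{f}^{\,\mathrm{cluster}}}
\newcommand{\bcl}{\overline{\beta}^{\,\mathrm{cluster}}_c}

\title[Critical points for polymers on percolation: an elementary proof]{An elementary proof of the non-coincidence of critical points for directed polymers on percolation clusters}
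\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the directed polymer on the infinite cluster of supercritical Bernoulli bond percolation on $\Z^d$, $d\geq 3$. Cottini and Nitzschner~\cite{CN} showed that its threshold for \textit{very strong disorder} is deterministic, finite, and at least the $L^2$-threshold of the full lattice. We give a short, self-contained proof of this theorem, which also improves the lower bound to the critical inverse temperature $\beta_c(\Z^d)$. The proof rests on Jensen's inequality and on the Lipschitz dependence of the expected logarithm of the partition function on the starting point. It uses no heat kernel bound, no concentration inequality and no quantitative information on the cluster.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the high-temperature free energy of a directed polymer in an i.i.d.~space-time environment, when the reference walk moves on a supercritical percolation cluster of $\Z^d$, $d\geq 3$.
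\medskip

The phases of a directed polymer are read off from its normalized partition function $W_n$, see~\cite{Comets} for background. As the inverse temperature $\beta$ increases past a value $\beta_c$, the limit of $W_n$ changes from positive (\textit{weak disorder}) to zero (\textit{strong disorder}). Past a second value $\overline{\beta}_c\geq\beta_c$, the convergence to zero is exponentially fast (\textit{very strong disorder}). On $\Z^d$, $d\geq 3$, the positivity of $\beta_c$ goes back to~\cite{IS,Bolthausen}, and Junk and Lacoin~\cite{JL1,JL2} proved that $\beta_c=\overline{\beta}_c$.
\medskip

Polymers on general graphs were studied in~\cite{CSZ,KKN}. On the infinite percolation cluster, Nitzschner~\cite{N} proved that $\beta_c=0$. Cottini and Nitzschner~\cite{CN} then proved that $\overline{\beta}_c>0$, so that the two critical points differ. Our purpose is to give a much simpler proof of the main theorem of~\cite{CN}.
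\medskip

Let us define the model. Fix $d\geq 3$ and $p\in(p_c(d),1)$, where $p_c(d)$ is the critical parameter of bond percolation on $\Z^d$. Under $\Q_p$, the edges of a configuration $\mu$ are open independently with probability $p$. We write $\Cl=\Cl(\mu)$ for the almost surely unique infinite cluster, viewed as a graph with its open edges, and set $\widehat{\Q}_p=\Q_p[\,\cdot\,|\,0\in\Cl]$. The environment is a family $(\omega(i,x))_{i\geq 1,x\in\Z^d}$ of i.i.d.~real random variables, with law $\PP$ and expectation $\E$, such that
\begin{equation}\label{eq:env}
\E[\omega(1,0)]=0,\qquad \E[\omega(1,0)^2]=1,\qquad \lambda(\beta)=\log\E[e^{\beta\omega(1,0)}]<\infty\ \text{ for all }\beta\geq 0.
\end{equation}
(The small negative exponential moments also assumed in~\cite{CN} will not be needed.)

Let $G$ be an infinite connected subgraph of $\Z^d$, for instance $\Cl$ or $\Z^d$ itself. Let $P_x^G$, with expectation $E_x^G$, be the law of the simple random walk $(X_k)_{k\geq 0}$ on $G$ started at $x\in G$. For $\beta\geq 0$ and $n\geq 0$, put $H_n=\sum_{i=1}^n\omega(i,X_i)$. The \textit{normalized partition function} and the \textit{polymer measure} are
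\begin{equation}
W_n^G(x)=E_x^G\big[e^{\beta H_n-n\lambda(\beta)}\big],\qquad
\mathrm{d}P_x^{G,n}=\frac{e^{\beta H_n-n\lambda(\beta)}}{W_n^G(x)}\,\mathrm{d}P_x^G.
\end{equation}
The sequence $W_n^G(x)$ is a positive martingale of mean one for $\mathcal{F}_n=\sigma(\omega(i,\cdot):i\leq n)$, and we call its almost sure limit $W_\infty^G(x)$. The \textit{quenched free energy} is
\begin{equation}
\f(\beta,G)=\limsup_{n\to\infty}\frac1n\,\E\big[\log W_n^G(x)\big].
\end{equation}
It does not depend on $x$, as Lemma~\ref{lem:basic} will show. The critical points are
\begin{equation}
\begin{split}
\beta_c(G)&=\inf\{\beta\geq 0: W_\infty^G(0)=0\ \ \PP\text{-a.s.}\}\qquad(\text{when }0\in G),\\
\overline{\beta}_c(G)&=\inf\{\beta\geq 0:\f(\beta,G)<0\}.
\end{split}
\end{equation}
Finally, with $X^{(1)},X^{(2)}$ two independent simple random walks on $\Z^d$, let
\begin{equation}
\gamma(\beta)=e^{\lambda(2\beta)-2\lambda(\beta)}-1,\qquad
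g=\sum_{k=1}^\infty (P_0^{\Z^d})^{\otimes 2}\big[X_k^{(1)}=X_k^{(2)}\big],
\end{equation}
and define $\beta_{L^2}(\Z^d)=\sup\{\beta\geq 0:\gamma(\beta)g<1\}$.

\begin{theorem}\label{thm:main}
Let $d\geq 3$ and $p\in(p_c(d),1)$. Suppose that~\eqref{eq:env} holds and that $\omega(1,0)$ is not bounded from above.
\begin{enumerate}
\item[(i)] There is a deterministic $\bcl\in[0,\infty)$ such that $\overline{\beta}_c(\Cl)=\bcl$ for $\widehat{\Q}_p$-a.e.~$\mu$.
\item[(ii)] This constant satisfies
\begin{equation}\label{eq:main}
\bcl\geq\beta_c(\Z^d)\geq\beta_{L^2}(\Z^d)>0.
\end{equation}
\end{enumerate}
\end{theorem}

This is~\cite[Theorem 1.1]{CN}, where the lower bound is $\beta_{L^2}(\Z^d)$. The bound $\beta_c(\Z^d)$ is strictly better, see~\cite[Theorem B]{JL1} and the references there. It gives one inequality in the comparison with the full lattice asked about in~\cite[Remark 6.2 (1)]{CN}.
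\medskip

We compare our argument with earlier ones. The proof of (ii) in~\cite{CN}, modelled on~\cite[Section 6]{CSZ}, counts the fully open boxes of side of order $(\log n)^{1/d}$ in a large region. It brings the walk to one of them by Barlow's heat kernel bounds~\cite{Barlow} and confines it there until time $n$. It concludes by playing a Paley--Zygmund estimate against the concentration inequality of~\cite{LW}. From~\cite{CN} we keep the idea of looking at fully open boxes, and the use of ergodicity for (i).

Also close to this note is~\cite[Section 2]{KKN}. Adapting an argument of Carmona and Hu, it identifies the free energy on graphs of subexponential growth with the supremum of the finite-time free energies of polymers pinned to return to their starting point. That identity offers another way to exploit open boxes, but its proof again rests on~\cite{LW}, together with fractional moments and reversibility. None of these results is used below.
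\medskip

The idea of our proof is as follows. The function $x\mapsto\E[\log W_n^G(x)]$ is Lipschitz, with a constant $L$ that does not depend on $n$. After running the polymer for $m$ steps from the origin, we may therefore restart it at the origin, at a cost of $L$ times its mean displacement. This bounds the free energy from below by a quantity that involves only the first $m$ steps, and no confinement is needed. With positive probability these steps see no difference between $\Cl$ and $\Z^d$. Positive probability is enough, because the free energy is deterministic. In weak disorder on $\Z^d$, the resulting bound tends to zero as $m\to\infty$.
\medskip

Section~\ref{s:notation} contains the Lipschitz bound and a superadditivity inequality. Part (i) of Theorem~\ref{thm:main} is proved in Section~\ref{s:i}. Section~\ref{s:lattice} gives short proofs of the classical facts that we need about the full lattice, and part (ii) is proved in Section~\ref{s:ii}. The dependence on $\beta$ is mostly left out of the notation.

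\section{Notation and two basic inequalities}\label{s:notation}

We write $|\cdot|_1$ for the $\ell^1$-norm, $B(0,R)=[-R,R]^d\cap\Z^d$, and $d_G$ for the graph distance in $G$. The time shift $\eta_m$ acts on environments by $(\eta_m\omega)(i,x)=\omega(i+m,x)$.

Besides the existence and uniqueness of $\Cl$, we use two textbook properties of the product measure $\Q_p$, see~\cite{Grimmett}. The first is ergodicity: a measurable function of $\mu$ that is invariant under lattice translations is almost surely constant. The second is the Harris--FKG inequality: $\Q_p[A\cap A']\geq\Q_p[A]\Q_p[A']$ for increasing events $A,A'$.
\medskip

For an infinite connected subgraph $G$ of $\Z^d$ and $x,y\in G$, set
\begin{equation}
u_n^G(x)=\E\big[\log W_n^G(x)\big],\qquad \rho_m^G(x,y)=\E\big[P_x^{G,m}[X_m=y]\big].
\end{equation}
Thus $\rho_m^G(x,\cdot)$ is a probability measure supported on $\{y:d_G(x,y)\leq m\}$. By Jensen's inequality, $\beta E_x^G[H_n]-n\lambda(\beta)\leq\log W_n^G(x)\leq W_n^G(x)-1$. Hence the logarithm is integrable, and
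\begin{equation}\label{eq:range}
-n\lambda(\beta)\leq u_n^G(x)\leq 0.
\end{equation}

The first inequality below is the usual step in proving that the free energy exists on $\Z^d$, see~\cite{CH,CSY}. The second comes from forcing a step of the walk, a device also found at the end of~\cite[Section 2]{KKN}.

\begin{lemma}\label{lem:basic}
Let $\beta\geq 0$ and $L=\lambda(\beta)+\log(2d)$. For all $m\geq 1$, $n\geq 0$ and $x\in G$,
\begin{gather}
u_{m+n}^G(x)\geq u_m^G(x)+\sum_{y\in G}\rho_m^G(x,y)\,u_n^G(y),\label{eq:super}\\
|u_n^G(x)-u_n^G(y)|\leq L\,d_G(x,y)\qquad\text{for all }y\in G.\label{eq:lip}
\end{gather}
In particular, $\f(\beta,G)$ does not depend on the starting point.
\end{lemma}

\begin{proof}
We drop $G$ from the notation. The Markov property at time $m$ gives
\[
W_{m+n}(x)=W_m(x)\sum_y P_x^{m}[X_m=y]\;W_n(y)\circ\eta_m.
\]
By concavity of the logarithm,
\[
\log W_{m+n}(x)\geq\log W_m(x)+\sum_y P_x^{m}[X_m=y]\,\log W_n(y)\circ\eta_m.
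\]
The weights $P_x^m[X_m=y]$ are $\mathcal{F}_m$-measurable, while $W_n(y)\circ\eta_m$ is independent of $\mathcal{F}_m$ and has the law of $W_n(y)$. Taking expectations proves~\eqref{eq:super}.

Now let $x$ and $y$ be neighbors in $G$. Keeping only the paths whose first step goes to $y$,
\[
W_{n+1}(x)\geq\frac1{2d}\,e^{\beta\omega(1,y)-\lambda(\beta)}\,W_n(y)\circ\eta_1,
\]
so that $u_{n+1}(x)\geq u_n(y)-L$. Since $W_n(x)$ is a martingale, the conditional Jensen inequality gives $u_n(x)\geq u_{n+1}(x)$. Hence $u_n(x)\geq u_n(y)-L$. Exchanging $x$ and $y$ and summing along a shortest path yields~\eqref{eq:lip}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}, Part (i): The threshold is deterministic and finite}\label{s:i}

We follow the ergodicity argument of~\cite[Section 3]{CN}, applying it to the free energy itself. Finiteness, which is also contained in~\cite[Proposition 1.9]{CSZ}, follows from a union bound.

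\begin{proof}[Proof of Theorem~\ref{thm:main}, part (i)]
We work on the translation invariant event of full measure on which there is a unique infinite cluster. For fixed $\beta$, the map $\mu\mapsto\f(\beta,\Cl)$ is measurable, because on $\{x\in\Cl\}$ the number $u_n^{\Cl}(x)$ depends on finitely many edges. It is translation invariant, because the law of $\omega$ is translation invariant and the starting point is irrelevant by Lemma~\ref{lem:basic}. By ergodicity, it is $\Q_p$-a.s.~constant.

For every $G$, the function
\[
\beta\mapsto\f(\beta,G)+\lambda(\beta)=\limsup_{n\to\infty}\frac1n\,\E\big[\log E_x^G[e^{\beta H_n}]\big]
\]
is a limit superior of convex functions and is finite by~\eqref{eq:range}, so it is convex. Thus $\f(\cdot,G)$ is continuous on $(0,\infty)$, and it is determined by its values at rational points. We obtain a deterministic function $\fcl\leq 0$ such that
\begin{equation}\label{eq:det}
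\Q_p\text{-a.s.},\qquad \f(\beta,\Cl)=\fcl(\beta)\quad\text{for all }\beta\geq 0.
\end{equation}
The same holds $\widehat{\Q}_p$-a.s., and we set $\bcl=\inf\{\beta\geq 0:\fcl(\beta)<0\}$.

To see that $\bcl<\infty$, let $M_n$ be the maximum of $H_n$ over the at most $(2d)^n$ paths of length $n$ from $x$ in $G$, and let $K=\log(2d)+\lambda(1)$. Then $\E[M_n]\leq\log\E[e^{M_n}]\leq nK$. Since $\log W_n^G(x)\leq\beta M_n-n\lambda(\beta)$, we get
\[
\f(\beta,G)\leq\beta K-\lambda(\beta)\leq-\beta-\log\PP[\omega(1,0)\geq K+1].
\]
The last probability is positive by assumption, so the right-hand side is negative for large $\beta$.
\end{proof}

\section{Weak disorder on the full lattice}\label{s:lattice}

In this section $G=\Z^d$ and all walks start at the origin, and both are dropped from the notation. We need to know that the quantities
\begin{equation}\label{eq:ab}
a_m=u_m^{\Z^d}(0),\qquad b_m=\sum_{y}\rho_m^{\Z^d}(0,y)\,|y|_1
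\end{equation}
are sublinear in weak disorder. The following lemma is classical: (a) is the argument of~\cite{Bolthausen}, and much more than (b) is known, see~\cite{CSY,CY}. We prove it so that the note is self-contained.

\begin{lemma}\label{lem:lattice}
\textup{(a)} One has $\beta_c(\Z^d)\geq\beta_{L^2}(\Z^d)>0$.

\textup{(b)} If $0\leq\beta<\beta_c(\Z^d)$, then $a_m/m\to 0$ and $b_m/m\to 0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
(a) By transience, $g=\sum_{k\geq 1}P[X_{2k}=0]<\infty$. The function $\gamma$ is non-decreasing, since $\lambda$ is convex, and $\gamma(\beta)\to\gamma(0)=0$ as $\beta\downarrow 0$. Hence $\beta_{L^2}(\Z^d)>0$, and $\gamma(\beta)g<1$ for all $\beta<\beta_{L^2}(\Z^d)$. For such $\beta$, expanding the product below and using the Markov property at the meeting times gives
\[
\E[W_n^2]=E^{\otimes 2}\Big[\prod_{k=1}^n\big(1+\gamma(\beta)\mathbf{1}_{\{X_k^{(1)}=X_k^{(2)}\}}\big)\Big]\leq\sum_{j=0}^\infty(\gamma(\beta)g)^j<\infty.
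\]
The martingale is bounded in $L^2$, so $\E[W_\infty]=1$. This proves (a).
\medskip

(b) By the definition of $\beta_c(\Z^d)$, we have $\PP[W_\infty>0]>0$. Changing the environment at finitely many times changes $H_n$ by an amount that is bounded uniformly in $n$ and in the path. So $\{\liminf_n W_n>0\}$ is a tail event, and Kolmogorov's $0$-$1$ law shows that $W_\infty>0$ almost surely.

It follows that $D_k=\log(W_k/W_{k-1})\to 0$ almost surely. Let $\alpha_k(y)=P^{\Z^d,k-1}_0[X_k=y]$, which is an $\mathcal{F}_{k-1}$-measurable probability vector. By Jensen's inequality,
\[
D_k=\log\sum_y\alpha_k(y)e^{\beta\omega(k,y)-\lambda(\beta)}\geq\beta\sum_y\alpha_k(y)\,\omega(k,y)-\lambda(\beta).
\]
By~\eqref{eq:env}, the right-hand side has second moment at most $\beta^2+\lambda(\beta)^2$. The negative parts $D_k^-$ are thus bounded in $L^2$, so $\E[D_k^-]\to 0$. Therefore
\[
0\leq-\frac{a_m}{m}\leq\frac1m\sum_{k=1}^m\E[D_k^-]\longrightarrow 0.
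\]

Finally, let $Y_m=\frac1m\sum_yP_0^{\Z^d,m}[X_m=y]\,|y|_1\in[0,1]$. By Fubini's theorem,
\[
\E[W_mY_m]=\frac1m E\big[|X_m|_1\big]\leq\sqrt{d/m}.
\]
Since $W_m\to W_\infty>0$ almost surely, $Y_m\to 0$ in probability. By bounded convergence, $b_m/m=\E[Y_m]\to 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}, Part (ii): The lower bound}\label{s:ii}

We now apply Lemma~\ref{lem:basic} to a cluster that agrees with $\Z^d$ near the origin.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (ii)]
Fix $\beta\geq 0$ and $m\geq 1$. Let $A_m$ be the event that all edges with an endpoint in $B(0,m)$ are open. By the Harris--FKG inequality,
\[
\Q_p[A_m\cap\{0\leftrightarrow\infty\}]\geq\Q_p[A_m]\,\Q_p[0\leftrightarrow\infty]>0.
\]
We can therefore choose $\mu\in A_m$ with $0\in\Cl(\mu)$ for which~\eqref{eq:det} holds. Let $G=\Cl(\mu)$.

The first $m$ steps of the walk from the origin have the same law on $G$ as on $\Z^d$. Hence $u_m^G(0)=a_m$ and $\rho_m^G(0,\cdot)=\rho_m^{\Z^d}(0,\cdot)$. Moreover, $d_G(0,y)=|y|_1$ for $y\in B(0,m)$. By~\eqref{eq:super} and~\eqref{eq:lip}, for every $n\geq 0$,
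\begin{equation}\label{eq:key}
u_{m+n}^G(0)\geq a_m+\sum_y\rho_m^{\Z^d}(0,y)\big(u_n^G(0)-L|y|_1\big)=u_n^G(0)+a_m-Lb_m.
\end{equation}
Iterating from $u_0^G(0)=0$ gives $u_{jm}^G(0)\geq j(a_m-Lb_m)$ for all $j\geq 1$, and so
\begin{equation}\label{eq:bound}
\fcl(\beta)=\f(\beta,G)\geq\frac{a_m-Lb_m}{m}.
\end{equation}
The outer terms of~\eqref{eq:bound} do not involve $\mu$, and $m$ was arbitrary. If $\beta<\beta_c(\Z^d)$, we let $m\to\infty$ and obtain $\fcl(\beta)=0$ from Lemma~\ref{lem:lattice}~(b). Thus $\bcl\geq\beta_c(\Z^d)$. The other inequalities in~\eqref{eq:main} are Lemma~\ref{lem:lattice}~(a).
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item[(1)] A small variation shows that
\[
\fcl(\beta)\geq\f(\beta,\Z^d)\qquad\text{for every }\beta\geq 0,
\]
and hence that $\bcl\geq\overline{\beta}_c(\Z^d)$ without appeal to~\cite{JL1,JL2}. Fix $k,m\geq 1$ and choose $G$ as above, with $A_{km}$ in place of $A_m$. Let $(S_j)_{j\geq 0}$ be a random walk from $0$ with step distribution $\rho_m^{\Z^d}(0,\cdot)$, and write $\mathsf{E}$ for its expectation. The steps are symmetric and have $\ell^1$-norm at most $m$, so $\mathsf{E}[|S_k|_1]\leq m\sqrt{dk}$. For $j<k$, every path of length $m$ from $S_j$ stays in $B(0,km)$. Therefore~\eqref{eq:super} gives $\mathsf{E}[u^G_{m+\ell}(S_j)]\geq a_m+\mathsf{E}[u^G_\ell(S_{j+1})]$ for all $\ell\geq 0$. Using this $k$ times and then~\eqref{eq:lip},
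\[
u^G_{km+n}(0)\geq ka_m+\mathsf{E}[u_n^G(S_k)]\geq u_n^G(0)+ka_m-Lm\sqrt{dk}.
\]
As before, $\fcl(\beta)\geq a_m/m-L\sqrt{d/k}$. Now let $k\to\infty$, and take the limit superior in $m$.
\item[(2)] Unboundedness of the environment was used only to show that $\bcl<\infty$. Our argument does not decide whether $\bcl=\beta_c(\Z^d)$. We also do not revisit the separate estimate on the decay rate of the partition function in~\cite[Theorem 1.2]{CN}.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Barlow} M.~T. Barlow. Random walks on supercritical percolation clusters. \textit{Ann. Probab.}, 32(4):3024--3084, 2004.

\bibitem{Bolthausen} E.~Bolthausen. A note on the diffusion of directed polymers in a random environment. \textit{Comm. Math. Phys.}, 123(4):529--534, 1989.

\bibitem{CH} P.~Carmona and Y.~Hu. On the partition function of a directed polymer in a Gaussian random environment. \textit{Probab. Theory Related Fields}, 124(3):431--457, 2002.

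\bibitem{Comets} F.~Comets. \textit{Directed polymers in random environments}. Lecture Notes in Mathematics 2175. Springer, 2017.

\bibitem{CSY} F.~Comets, T.~Shiga, and N.~Yoshida. Directed polymers in a random environment: path localization and strong disorder. \textit{Bernoulli}, 9(4):705--723, 2003.

\bibitem{CY} F.~Comets and N.~Yoshida. Directed polymers in random environment are diffusive at weak disorder. \textit{Ann. Probab.}, 34(5):1746--1770, 2006.

\bibitem{CSZ} C.~Cosco, I.~Seroussi, and O.~Zeitouni. Directed polymers on infinite graphs. \textit{Comm. Math. Phys.}, 386:395--432, 2021.

\bibitem{CN} F.~Cottini and M.~Nitzschner. Non-coincidence of critical points for directed polymers on supercritical percolation clusters. arXiv:2510.24532, 2025.

\bibitem{Grimmett} G.~Grimmett. \textit{Percolation}. Second edition. Springer, 1999.

\bibitem{IS} J.~Z. Imbrie and T.~Spencer. Diffusion of directed polymers in a random environment. \textit{J. Stat. Phys.}, 52:609--626, 1988.

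\bibitem{JL1} S.~Junk and H.~Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562, 2024.

\bibitem{JL2} S.~Junk and H.~Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. Preprint, 2025.

\bibitem{KKN} N.~Kajino, K.~Konishi, and M.~Nakashima. Two-sided bounds on free energy of directed polymers on strongly recurrent graphs. arXiv:2010.12312, 2020.

\bibitem{LW} Q.~Liu and F.~Watbled. Exponential inequalities for martingales and asymptotic properties of the free energy of directed polymers in a random environment. \textit{Stochastic Process. Appl.}, 119(10):3101--3132, 2009.

\bibitem{N} M.~Nitzschner. Absence of weak disorder for directed polymers on supercritical percolation clusters. arXiv:2205.06206.

\end{thebibliography}

\end{document}
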